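# Optimal Poling for Multistep Parametric Processes with Pump Depletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the highest efficiency that any poling pattern can give to a two-step parametric process in a quadratic crystal, with no restriction on the depletion of the waves. In the limit of large non-resonant phase mismatches, we treat (i) third-harmonic generation, (ii) fourth-harmonic generation, (iii) cascaded wavelength conversion, and (iv) two-step quantum frequency conversion. In the first three cases, the best structure is a two-tone grating whose weights obey ordinary differential equations with one free parameter. We prove its global optimality and uniqueness for every crystal length, pump power and ratio of the coupling coefficients. The fourth case is solved in quadratures. Earlier sharp bounds were confined to undepleted waves. The new structures are strictly more efficient than two-section gratings, quasi-periodic gratings, and the grating that is optimal at low power.

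## 1. Introduction

Many frequencies of practical interest can be reached from a given laser only through two consecutive second-order interactions. Examples are third-harmonic generation (THG), fourth-harmonic generation (FHG), and wavelength conversion by second-harmonic generation (SHG) followed by difference-frequency generation (DFG). With quasi-phase-matching (QPM), both steps can take place in one crystal (Fejer et al. [1992], Zhu et al. [1997]). They then share one poling pattern, so that strengthening one step weakens the other.

Saltiel, Sukhorukov and Kivshar [2003] reviewed these multistep processes and showed how periodic, phase-reversed, chirped and quasi-periodic structures provide double phase-matching. Such structures have constant effective couplings. In the depleted regime, their THG output generally oscillates, it can approach 100% only for a special ratio of the couplings (Zhang et al. [2000]), and the evolution may be chaotic (Alekseev and Ponomarev [2002]).

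Later work addressed the best choice of the pattern. Kartaloğlu et al. [2003] used the sign of a sum of two sinusoids, and Norton and de Sterke [2004] obtained structures of this kind by maximizing the Fourier coefficients. Zheng et al. [2023] studied position-dependent weights of the two sinusoids for undepleted THG, building on a 2004 thesis of C. Zhang, and computed numerical upper bounds. Sapaev and Assanto [2008] designed gratings for a depleted pump numerically.

The closest result is that of Fan [2026], who found the exact optimum for *undepleted* waves. It exceeds the output of the best two-section grating by 35.6%. Beyond that regime, Fan applied the maximum principle numerically to a linear converter with undepleted pumps. The maximum principle was also applied numerically to a related nonlinear three-level system by Zhu et al. [2023]. It is, however, only a necessary condition, and to our knowledge no global optimum has been established for a depleted cascade.

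In this paper, we solve the depleted problem. In Sec. 2, we reduce the optimization over all patterns to a control problem on a sphere. In Sec. 3, we give the design equations and prove that they yield the unique global optimum, subject to two inequalities that are verified for each process in Sec. 4. In Sec. 5, we compare the result with the known structures.

## 2. Multistep interactions in a poled crystal

### 2.1. Coupled-wave equations

We consider continuous plane waves, or single waveguide modes, in a lossless crystal of length $L$. The poling is an arbitrary measurable function with $|d(z)|\le1$, which includes all binary patterns. It enters through

$$c_1=\tfrac{\pi}{2}\alpha\,d(z)e^{i\Delta k_1z},\qquad c_2=\tfrac{\pi}{2}\beta\,d(z)e^{i\Delta k_2z},$$

where $\Delta k_{1,2}$ are the bulk mismatches. The constants $\alpha,\beta>0$ are the couplings that a first-order periodic grating would give to each step alone. They scale as the square root of the pump power. The normalized equations are

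$$
\begin{array}{llll}
\text{I:}& iA_1'=c_1^*A_2A_1^*+c_2^*A_3A_2^*,& iA_2'=c_1A_1^2+2c_2^*A_3A_1^*,& iA_3'=3c_2A_1A_2,\\
\text{II:}& iA_1'=c_1^*A_2A_1^*,& iA_2'=c_1A_1^2+c_2^*A_3A_2^*,& iA_3'=c_2A_2^2,\\
\text{III:}& iA_1'=c_1^*A_2A_1^*,& iA_2'=c_1A_1^2+c_2^*A_3A_s,& iA_3'=c_2A_2A_s^*,\\
\text{IV:}& iA_1'=c_1^*A_2,& iA_2'=c_1A_1+c_2^*A_3,& iA_3'=c_2A_2,
\end{array}\tag{1}
$$

where $A_1$, $A_2$ and $A_3$ are the input, intermediate and output waves, and a prime stands for $d/dz$.

Process I is THG, and process II is FHG. Process III is the SHG/DFG conversion of a signal that obeys $iA_s'=c_2A_2A_3^*$, with $A_s(0)=\nu>0$. Process IV is two-step quantum frequency conversion with strong pumps.

At the input, $A_1=1$ and $A_2=A_3=0$. Then $|A_1|^2+|A_2|^2+|A_3|^2=1$ and $|A_s|^2=\nu^2+|A_3|^2$. The efficiency is $\eta=|A_3(L)|^2$.

### 2.2. Double phase-matching by an arbitrary pattern

A QPM crystal contains many coherence lengths. We therefore take the *non-resonant limit*, in which $\alpha,\beta,\nu,L$ are fixed and

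$$|m_1\Delta k_1+m_2\Delta k_2|L\to\infty\quad\text{for every integer pair }(m_1,m_2)\ne(0,0).\tag{2}$$

By Weyl's criterion, the phases $\theta_j=\Delta k_jz$ then become independent and uniformly distributed on every interval of $z$. Following Fan [2026], we introduce their average

$$H(P,Q)=\tfrac{\pi}{2}\big\langle|\alpha P\sin\theta_1+\beta Q\sin\theta_2|\big\rangle=\big\langle|\alpha P+\beta Qe^{i\theta}|\big\rangle .\tag{3}$$

Parseval's identity for $(1+ke^{i\theta})^{1/2}$ gives

$$H=\alpha|P|\sum_{n\ge0}\binom{1/2}{n}^2\Big(\frac{\beta Q}{\alpha P}\Big)^{2n},\qquad \beta|Q|\le\alpha|P|,$$

and the symmetric formula holds in the opposite case.

Thus $H$ is a strictly convex norm, even in each argument, $C^1$ away from the origin, and analytic near the axes. The coefficients of the series are $O(n^{-3})$, so the second derivatives have only logarithmic singularities. Hence $\nabla H$ is log-Lipschitz. By Osgood's criterion (Hartman [1964]), the differential equations below have unique solutions, which depend continuously on their data.

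We denote by $\Gamma$ the arc $H=1$, $P,Q\ge0$, which joins $(1/\alpha,0)$ to $(0,1/\beta)$. For $(u,v)=\nabla H$, we have $uP+vQ=1$ on $H=1$, and $u,v$ have the signs of $P,Q$. Along $\Gamma$, $u$ strictly increases and $v$ strictly decreases with $P$. We also define the compact convex set

$$U=\{(u,v):\ uP+vQ\le H(P,Q)\ \text{for all }P,Q\}.$$

Now take any sequence of patterns in the limit (2). The amplitudes are bounded and uniformly Lipschitz, and Eqs. (1) are linear in the couplings. Along a subsequence, therefore, $c_j$ converge weakly to some $\bar c_j$, and the amplitudes converge uniformly to the solution with these couplings. For any interval $J$ and complex numbers $\lambda_j$, the condition $|d|\le1$ gives

$$\int_J\mathrm{Re}(\lambda_1\bar c_1+\lambda_2\bar c_2)\,dz\le|J|\,H(|\lambda_1|,|\lambda_2|).$$

Hence $(|\bar c_1|,|\bar c_2|)\in U$ almost everywhere.

Conversely, let $P(z),Q(z)$ be continuous with $H(P,Q)=1$, and take

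$$d(z)=\mathrm{sgn}\big[\alpha P(z)\sin\Delta k_1z+\beta Q(z)\sin\Delta k_2z\big].\tag{4}$$

Differentiation of Eq. (3) shows that this pattern has $(\bar c_1,\bar c_2)=i\nabla H(P,Q)$. The real parts vanish by the symmetry $\theta_j\to\pi-\theta_j$.

### 2.3. Reduction to real amplitudes

The moduli $\mathbf r=(x,y,w)=(|A_1|,|A_2|,|A_3|)$ of any limiting solution satisfy

$$\mathbf r'=u\mathbf f_1+v\mathbf f_2,\qquad (u,v)\in U,\qquad \mathbf r(0)=(1,0,0),\tag{5}$$

with the vector fields listed in Table 1.

For THG, for example, we put $u=\mathrm{Im}(\bar c_1A_1^2A_2^*)/(x^2y)$ and $v=\mathrm{Im}(\bar c_2A_1A_2A_3^*)/(xyw)$. Either quantity is set to zero where its denominator vanishes. This is consistent because a modulus has zero derivative almost everywhere on its zero set. Since $|u|\le|\bar c_1|$ and $|v|\le|\bar c_2|$, the pair belongs to $U$. The other processes are treated in the same way. Such a removal of the phases is known in three-level quantum control (Boscain et al. [2002]).

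**Table 1.** Real form of the multistep processes, with $q=\sqrt{\nu^2+w^2}$.

| Process | $\mathbf f_1$ | $\mathbf f_2$ | $s$ | $a$ | $b$ |
|---|---|---|---|---|---|
| I | $(-xy,x^2,0)$ | $(-yw,-2xw,3xy)$ | $y^2/2+w^2/3$ | $(x^2-y^2)/y$ | $2w(x^2+y^2)/(xy)$ |
| II | $(-xy,x^2,0)$ | $(0,-yw,y^2)$ | $-x$ | $2x^2/y$ | $w$ |
| III | $(-xy,x^2,0)$ | $q(0,-w,y)$ | $-x$ | $x^2/y$ | $qw/y$ |
| IV | $(-y,x,0)$ | $(0,-w,y)$ | $-x$ | $x/y$ | $w/y$ |

In the open octant $x,y,w>0$ of the unit sphere, $(s,w)$ are coordinates in which $\mathbf f_1=F\partial_s$ and $\mathbf f_2=G\partial_w$, with $F,G>0$. Therefore

$$(\mathbf f_1\!\cdot\!\nabla)\mathbf f_2-(\mathbf f_2\!\cdot\!\nabla)\mathbf f_1=b\,\mathbf f_1+a\,\mathbf f_2,\tag{6}$$

where $a=\mathbf f_1\!\cdot\!\nabla\ln G$ and $b=-\mathbf f_2\!\cdot\!\nabla\ln F$.

Let $\eta_*(L)$ be the maximum of $w^2(L)$ for the system (5). We have shown that it bounds the limiting efficiency of every pattern. For $\bar c_1=iu$ and $\bar c_2=iv$, Eqs. (1) coincide with Eq. (5). The bound is therefore attained by the pattern (4) whenever the optimal control has the form $\nabla H(P,Q)$.

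The function $\eta_*$ is continuous and nondecreasing, and it is positive for $L>0$. Running the two steps one after the other shows that it tends to 1 as $L\to\infty$. For processes I–III it remains below 1: the point $(0,0,1)$ is fixed in case I, and $x$ never vanishes in cases II and III.

## 3. Optimal QPM structures

### 3.1. Design equations

We introduce an adjoint vector $\mathbf p$, put $P=\mathbf p\cdot\mathbf f_1$ and $Q=\mathbf p\cdot\mathbf f_2$, and consider

$$\mathbf r'=u\mathbf f_1+v\mathbf f_2,\qquad \mathbf p'=-\frac{\partial H}{\partial\mathbf r},\qquad (u,v)=\nabla H(P,Q),\tag{7}$$

with $\mathbf r(0)=(1,0,0)$ and $\mathbf p(0)=(0,1/\alpha,\mu)$. This system conserves $H=1$. Adding a multiple of $\mathbf r$ to $\mathbf p$ has no effect on $\mathbf r$, $P$ or $Q$. In the open octant, Eq. (6) gives

$$P'=-vW,\qquad Q'=uW,\qquad W=aQ+bP=PQ'-QP'.\tag{8}$$

We call $\mu>0$ *regular* if $P$ has a first zero at a finite distance $L(\mu)$, and $\mathbf r$ lies in the open octant for $0<z\le L(\mu)$. We write $\eta(\mu)=w^2(L(\mu))$.

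Our main result holds for processes I–III and all $\alpha,\beta,\nu>0$.

**(i)** *The regular values form a half-line $\mu>\mu_c$, on which $L(\mu)$ decreases continuously and strictly from $\infty$ to $0$.*

**(ii)** *For $L=L(\mu)$, the supremum of the efficiency over all poling patterns tends to $\eta(\mu)$ in the limit (2). The binary grating (4), with the weights given by Eq. (7), attains this limit.*

**(iii)** *The optimum is unique. For any sequence of patterns that attains it, $|A_1|,|A_2|,|A_3|$ converge uniformly to $x,y,w$, and the limiting couplings have the moduli $u,v$.*

In practice, the best grating of a given length is found by bisection in the single number $\mu$.

### 3.2. Necessary conditions

Near the input, the solution of Eq. (7) is analytic in $(z,\mu)$. We have $y=\alpha z+O(z^2)$ and $G=\gamma z^n[1+O(z)]$, where $\gamma>0$, $n=2$ for FHG, and $n=1$ otherwise. Since $u=\alpha+O(Q^2)$ and $v=\beta^2Q/2+O(Q^3)$, we find

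$$Q=\mu\gamma z^n[1+O(z)],\qquad w=\frac{\mu\beta^2\gamma^2z^{2n+1}}{2(2n+1)}[1+O(z)],\qquad \frac{\partial y}{\partial\mu}=O(z^{2n+1}).\tag{9}$$

We first establish a criterion for regularity.

*Suppose that a solution with $\mathbf p(0)=(0,\pm1/\alpha,\mu)$ stays in the closed octant on $[0,L]$, and that $P(L)=0$, $Q(L)>0$ and $x(L)>0$. Then the sign is positive, $\mu$ is regular, and $L=L(\mu)$.*

The condition $y\ge0$ fixes the sign. A negative $\mu$ would give $w<0$, and $\mu=0$ would give $Q\equiv0$. Thus $\mu>0$, and the trajectory enters the open octant. There $Q'=uaQ+ubP\ge uaQ$, so $Q$ stays positive and $w$ grows.

The trajectory could therefore meet the boundary only at $y=0$ or, for THG, at $x=0$. On these edges, both $\mathbf f_1$ and $\mathbf f_2$ are normal to the edge. Also $\mathbf r'\ne0$, because $\mathbf p\cdot\mathbf r'=1$. A contact at $z<L$ would thus take the trajectory out of the closed octant. A contact at $z=L$ would require $y=0$, and then $P=0$ would imply $p_y=0$ and $Q=0$. So there is no contact.

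It remains to show that $P$ has only one zero. At a zero, $P'=-vaQ$. If $a>0$ everywhere, every zero is a downward crossing, and the claim follows.

For THG, we put $\sigma=y^2/x^2$, so that $a$ has the sign of $1-\sigma$, and

$$\mathbf f_1\!\cdot\!\nabla\sigma>0,\qquad \mathbf f_2\!\cdot\!\nabla\sigma=-2w\sqrt\sigma\,(2-\sigma).$$

At the first zero of $P$, we have $P'\le0$ and hence $\sigma\le1$. If $\sigma=1$ there, then $\sigma'<0$, so $P'+vbP=-vaQ>0$ just before that point. This would make $P$ negative before its first zero. Hence $\sigma<1$ and $P'<0$. Afterwards $u<0$, so $\sigma$ keeps decreasing, $a$ stays positive, and $P$ cannot return to zero. This proves the criterion.

The same argument shows that $Q>0$ on $(0,L(\mu)]$ and $P'(L(\mu))<0$ for every regular $\mu$. The regular values thus form an open set, on which $L(\mu)$ and $\eta(\mu)$ are continuous. For THG, $(2x^2-y^2)'=-6ux^2y\le0$ and $\sigma<1$ at the exit, so that

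$$0<\sigma<2\quad\text{for }0<z\le L(\mu).\tag{10}$$

We now use two standard results (Agrachev and Sachkov [2004]). By Filippov's theorem, the maximum of $w(L)$ exists, since Eq. (5) is linear in controls taken from a compact convex set. By Pontryagin's maximum principle, each maximizer has an adjoint vector with

$$\mathbf p'=-\partial_{\mathbf r}(uP+vQ),\qquad \mathbf p(L)=(0,0,1).$$

Its control maximizes $uP+vQ$ over $U$, and the maximal value $H(P,Q)$ is constant. By Sec. 2.3, we may take the trajectory in the closed octant.

The constant $H$ is not zero. Otherwise $P\equiv Q\equiv0$, while the tangential part of $\mathbf p$ never vanishes, so $\mathbf f_1$ and $\mathbf f_2$ would be parallel along the whole trajectory. By Table 1, this gives $G=0$ and $w\equiv0$, in contradiction with $\eta_*>0$.

We can therefore normalize $H=1$. At the exit, $P=0$ and $Q$ is a positive multiple of $G$, so $Q>0$ and $x>0$. The criterion applies, and *every optimal trajectory in the closed octant is a regular solution of Eq. (7) with $L(\mu)=L$.*

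### 3.3. Comparison of neighboring structures

Next we show that *$\eta(\tilde\mu)>\eta(\mu)$ if $\mu$ is regular and $\tilde\mu=\mu-\varepsilon$, with $\varepsilon>0$ small.* The argument is a variant of the classical exclusion of conjugate points. It avoids the second derivatives of $H$, which are unbounded, except near the input.

Let $\varphi(\mathbf r)>0$ be a smooth function, to be chosen in Sec. 4. Along the solution with the parameter $\mu$, we define

$$\mathbf V=u\mathbf f_1+v\mathbf f_2,\qquad \boldsymbol\xi=Q\mathbf f_1-\varphi P\mathbf f_2,\qquad D=\varphi Pu+Qv>0.$$

Since $D>0$, the vector $\boldsymbol\xi$ is transverse to the velocity $\mathbf V$. Fix a small $z_0>0$. For small $\varepsilon$, the implicit function theorem gives $C^1$ functions $\tilde z(z)$ and $j(z)$ on $[z_0,L(\mu)]$ such that, in the coordinates $(s,w)$,

$$\tilde{\mathbf r}(\tilde z(z))=\mathbf r(z)+j(z)\boldsymbol\xi(z).\tag{11}$$

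Here $j\to0$ uniformly as $\varepsilon\to0$. We put $\delta(z)=\tilde P(\tilde z(z))-P(z)$, and prove that both $j$ and $\delta$ are positive.

*The initial point.* We write $-\partial_\mu\mathbf r=e_1\mathbf f_1+e_2\mathbf f_2$. By Eq. (9), $e_1=O(z^{2n+1})$, while $e_2$ is negative and of the exact order $z^{n+1}$. To first order in $\varepsilon$, Eq. (11) gives

$$j=\varepsilon\,\frac{ve_1-ue_2}{D}>0,\qquad \tilde z-z=-\varepsilon\,\frac{\varphi Pe_1+Qe_2}{D}=\varepsilon\,O(z^{2n+1}).$$

To the same order, $\tilde Q(\tilde z)-Q(z)=-\varepsilon\gamma z^n[1+O(z)]<0$. Hence $j(z_0)>0$ and $\delta(z_0)>0$.

*A point with $j=\delta=0$.* The two solutions would pass through the same state with the same $P,Q$. By uniqueness they would coincide back to the input, so that $\tilde\mu=\mu$. This is impossible.

*A point with $j=0$ and $\delta>0$.* Differentiation of Eq. (11) gives $\tilde z'\tilde{\mathbf V}=\mathbf V+j'\boldsymbol\xi$. Therefore

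$$j'=\frac{\tilde uv-\tilde vu}{\varphi P\tilde u+Q\tilde v}>0,$$

because $\tilde u>u$ and $\tilde v<v$.

*A point with $\delta=0$ and $j>0$.* Here the two solutions have the same $P,Q,u,v$. Let $\ell$ be the linear form with $\ell(\mathbf f_1)=\varphi P/D$ and $\ell(\mathbf f_2)=Q/D$, so that $\ell(\boldsymbol\xi)=0$ and $\ell(\mathbf V)=1$. Applying it to the derivative of Eq. (11), we obtain

$$\tilde z'=1+j\,\ell\big(\boldsymbol\xi'-(\boldsymbol\xi\cdot\nabla)\mathbf V\big)+O(j^2),$$

where spatial derivatives are taken at fixed $P,Q,u,v$. Equations (6) and (8) give

$$\boldsymbol\xi'-(\boldsymbol\xi\cdot\nabla)\mathbf V=uW\mathbf f_1+(\varphi vW-P\varphi')\mathbf f_2-D(b\mathbf f_1+a\mathbf f_2).$$

Since $\delta'=-v[W(\mathbf r+j\boldsymbol\xi)\tilde z'-W(\mathbf r)]$, it follows that $\delta'=vj[C+O(j)]$, where

$$C=-\boldsymbol\xi\cdot\nabla W+W\Big[\varphi bP+aQ-\frac{\varphi W-PQ\varphi'}{D}\Big].$$

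We introduce $\partial_1=Q\mathbf f_1\!\cdot\!\nabla$ and $\partial_2=P\mathbf f_2\!\cdot\!\nabla$. Using $uP+vQ=1$ and $PQ\varphi'=Pu\,\partial_1\varphi+Qv\,\partial_2\varphi$, we can write $C$ as a weighted mean,

$$C=\frac{\varphi Pu}{D}\,C_1+\frac{Qv}{D}\,C_2,$$

of the two quantities

$$
\begin{aligned}
C_1&=\varphi\,\partial_2W-\partial_1W+W\big[(\varphi-1)bP+\partial_1\ln\varphi\big],\\
C_2&=\varphi\,\partial_2W-\partial_1W+W\big[(1-\varphi)aQ+\partial_2\varphi\big].
\end{aligned}\tag{12}
$$

These expressions contain neither $H$ nor $\alpha$ and $\beta$. In Sec. 4, we choose $\varphi$ so that

$$C_1>0,\qquad C_2>0\qquad\text{for }0<z\le L(\mu).\tag{13}$$

Then $v$ and $C$ have positive lower bounds on $[z_0,L(\mu)]$, and $\delta'>0$ at the point considered, provided that $\varepsilon$ is small.

Thus neither $j$ nor $\delta$ can be the first to reach zero. At $z=L(\mu)$, the vector $\boldsymbol\xi=Q\mathbf f_1$ does not change $w$, and $\delta>0$. The neighboring solution therefore reaches the output $\eta(\mu)$ while $\tilde P$ is still positive, and its output continues to grow. This proves the claim. Being continuous, $\eta(\mu)$ is strictly decreasing on every interval of regular values.

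### 3.4. Global optimality and uniqueness

Suppose that a maximal interval of regular values has a finite upper end $\bar\mu$, and let $\mu\uparrow\bar\mu$. By Sec. 3.3, $\eta(\mu)\le\eta_1$ for some $\eta_1<1$.

If $L(\mu)$ is bounded along a subsequence, the limiting solution stays in the closed octant and ends with $P=0$ and $Q=1/\beta$. It also ends with $x>0$. For THG, this follows from $x\ge y$ at the exit, since $x=y=0$ would give $Q=0$. By the criterion of Sec. 3.2, $\bar\mu$ is regular, which contradicts the maximality of the interval.

Otherwise, the solution for $\bar\mu$ has $P,Q\ge0$ and $w^2\le\eta_1$ for all $z$. As in Sec. 3.2, it remains in the open octant. We show that $y\to0$ along this solution.

For THG, Eq. (10) gives $x^2\ge(1-\eta_1)/3$. The functions $s$ and $w$ are bounded, with $s'=ux^2y$ and $w'=3vxy$, and $u/\alpha+v/\beta\ge1$. Hence $y$ is integrable. For processes II and III, $W>0$, so $v$ increases. The boundedness of $w$ then makes $G$, and hence $y^2$, integrable. In all cases $y$ is Lipschitz, so $y\to0$.

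It follows that $a\to+\infty$, while $b$ stays above a positive constant. Hence $\int W\,dz$ diverges. By Eq. (8), however, this integral is twice the area swept by the vector $(P,Q)$, which stays on $\Gamma$. This is again a contradiction.

Every maximal interval thus extends to $+\infty$. There is only one such interval, and $\eta(\mu)$ is one-to-one on it.

Given a regular $\mu$, we choose $L$ with $\eta_*(L)=\eta(\mu)$. By Sec. 3.2, an optimal trajectory for this length is a regular solution with the same efficiency, so its parameter is $\mu$. Hence every regular solution is globally optimal, and each length corresponds to exactly one $\mu$. Together with Sec. 2 and the monotonicity of $\eta_*$, this proves (i), (ii), and the convergence of the moduli in (iii).

Finally, optimal limiting couplings satisfy $|\bar c_1|\ge u$, $|\bar c_2|\ge v$, and $P|\bar c_1|+Q|\bar c_2|\le1=Pu+Qv$. Since $P,Q>0$ inside the crystal, equality holds, which completes (iii).

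## 4. Specific multistep processes

### 4.1. Third-harmonic multistep cascading

THG is the most difficult case, because its steps have two waves in common. We use the variables

$$X=\frac{Qx^2}{y}>0,\qquad Y=\frac{2Pxw}{y}\ge0,\qquad R=\frac{3y^2}{2w^2}>0,$$

for which $aQ=(1-\sigma)X$ and $bP=(1+\sigma)Y$. Table 1 gives

$$
\begin{array}{lll}
\partial_1X=-(1+2\sigma)X^2,&\partial_1Y=-(1+\sigma)XY,&\partial_1\sigma=2\sigma(1+\sigma)X,\\
\partial_2X=(1-\sigma)XY,&\partial_2Y=(1-\sigma/2+R)Y^2,&\partial_2\sigma=-\sigma(2-\sigma)Y.
\end{array}
$$

Consequently,

$$
\begin{aligned}
\partial_1W&=-(1+3\sigma)X^2-(1-\sigma^2)XY,\\
\partial_2W&=XY+\big[(1-\sigma/2)(1-\sigma)+R(1+\sigma)\big]Y^2.
\end{aligned}
$$

The simplest choice, $\varphi=1$, does not give a positive form near complete conversion, where $R$ is small and $1<\sigma<2$. Instead, we take

$$\varphi=2-\sigma/4.\tag{14}$$

With $\psi=\sigma/(8-\sigma)$, we have $\partial_1\ln\varphi=-2\psi(1+\sigma)X$ and $\partial_2\varphi=\sigma(2-\sigma)Y/4$. Substitution into Eq. (12) yields

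$$
\begin{aligned}
C_2={}&\big[1+3\sigma-(1-\sigma/4)(1-\sigma)^2\big]X^2+\tfrac14(2-\sigma)(4+3\sigma)XY\\
&+\big[\tfrac18(2-\sigma)(8-7\sigma+3\sigma^2)+\varphi R(1+\sigma)\big]Y^2.
\end{aligned}
$$

All three coefficients are positive in the range (10), so $C_2>0$.

Similarly, $C_1=g_0X^2+g_1XY+g_2Y^2$, where

$$
\begin{aligned}
g_0&=1+3\sigma-2\psi(1-\sigma^2),\\
g_1&=\varphi(2-\sigma^2)-2\psi(1+\sigma)^2,\\
g_2&=\varphi(1-\sigma/2)(1-\sigma)+(\varphi-1)(1+\sigma)^2+\varphi R(1+\sigma).
\end{aligned}
$$

In the range (10), we have $\psi\le\sigma/6$, $3/2\le\varphi\le2$, and $(1-\sigma/2)(1-\sigma)\ge-1/8$. Moreover,

$$\varphi(2-\sigma^2)+\tfrac32\sigma=\tfrac14(2-\sigma)(8+6\sigma-\sigma^2)\ge0.$$

These estimates give

$$g_0\ge1+\tfrac83\sigma,\qquad g_1\ge-\tfrac92\sigma,\qquad g_2\ge\sigma+\tfrac12\sigma^2.$$

Finally,

$$4g_0g_2\ge\sigma^2\Big(\frac4\sigma+\frac{38}{3}+\frac{16\sigma}{3}\Big)\ge\sigma^2\Big(\frac{38}{3}+\frac{16}{\sqrt3}\Big)>\Big(\frac{9\sigma}{2}\Big)^2.$$

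Hence $C_1>0$, and the conditions (13) hold.

### 4.2. Fourth-harmonic generation and wavelength conversion

In these processes the steps share only the second harmonic, and $\varphi=1$ is sufficient. Then $C_1=C_2=\partial_2W-\partial_1W$, and direct differentiation gives

$$
\begin{aligned}
\text{II:}\quad C_1&=2Q^2x^2(2+x^2/y^2)+2PQx^2w/y+P^2y^2,\\
\text{III:}\quad C_1&=W^2+2Q^2x^2+P^2(\nu^2+2w^2).
\end{aligned}
$$

Both expressions are positive. This completes the proof of the main result.

### 4.3. Two-step quantum frequency conversion

Process IV reaches $\eta_*=1$ at a finite length $L_c$, and we first take $L<L_c$. The reasoning of Sec. 3.2 applies, with one addition for the edge $x=0$. A contact with this edge would require $P=0$. The set $x=P=0$ is invariant, so it cannot be reached.

The equations are now those of a generalized Euler top, as in the three-level problem that Boscain et al. [2004] solved for other control constraints. The vectors $\mathbf r$ and $\mathbf M=\mathbf r\times\mathbf p=(Q,-W,P)$ both rotate with the angular velocity $(v,0,u)$. Hence $M^2=P^2+Q^2+W^2$ is constant. Since $W>0$, the point $(P,Q)$ runs once along $\Gamma$, with $dz=(P\,dQ-Q\,dP)/W$.

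We put $S=\sqrt{M^2-P^2}$ and $\mathbf E=(W,Q,0)/S$. Because $\mathbf r\perp\mathbf M$, we can write

$$\mathbf r=\mathbf E\cos\vartheta+\frac{\mathbf M\times\mathbf E}{M}\sin\vartheta,\qquad \vartheta(0)=0.$$

Using $W'=vP-uQ$, we find that $\mathbf E$ turns about the third axis at the rate $u-vPQ/S^2$. Therefore

$$\vartheta'=\frac{uP+vQ}{M}-\frac PM\Big(u-\frac{vPQ}{S^2}\Big)=\frac{MvQ}{S^2}.$$

At the exit, $S=M$ and $w=\sin\vartheta$. With $v\,dz=-dP/W$, we obtain the exact bound in parametric form,

$$L=\int_\Gamma\frac{P\,dQ-Q\,dP}{\sqrt{M^2-P^2-Q^2}},\qquad \eta_*=\sin^2\Theta,\qquad \Theta=\int_\Gamma\frac{MQ\,|dP|}{(M^2-P^2)\sqrt{M^2-P^2-Q^2}},\tag{15}$$

where $\Theta<\pi/2$ because $x(L)>0$.

Both integrals strictly decrease with $M$, so the optimum is unique. Letting $L\uparrow L_c$, we conclude that *the shortest crystal for complete conversion is given by the first integral at the unique $M$ for which $\Theta=\pi/2$.* This solves the fixed-coupling problem that Fan [2026] treated by numerical shooting.

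In the opposite limit $M\to\infty$, Eq. (15) reduces to Fan's bound $\sqrt{\eta_*}\simeq\alpha\beta L^2/(2N)$. Here $N=\alpha\beta\int_\Gamma(P\,dQ-Q\,dP)$, for which Fan gives $N\approx1.7176$.

## 5. Comparison with other QPM structures

### 5.1. Arbitrary pump power

By uniqueness, a structure whose limiting couplings differ from $u(z),v(z)$ is strictly less efficient than the optimum. The optimal couplings are both positive inside the crystal, and $v(0)=u(L)=0$. This excludes every two-section grating and every structure with constant couplings.

Fan's low-power grating has the form (4) with constant $PQ'-QP'=N/(\alpha\beta L)$. It is excluded as well, because the optimal $W$ is never constant:

- For process I, Eq. (8) gives $W'(L)=\mathbf f_2\cdot\nabla a-ab=2wy^2/x>0$.
- For process II, $W\to0$ at the input, and $W>0$ afterwards.
- For process III, $W'=vP(\nu^2+2w^2)-2uQx^2$. The ratio $uQ/(vP)$ changes from $2\alpha^2/\beta^2$ at the input to $\alpha^2/(2\beta^2)$ at the exit. It cannot equal the increasing function $(\nu^2+2w^2)/(2x^2)$.
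- For process IV, a constant $W$ would make $\Gamma$ a circular arc, which it is not.

### 5.2. Third-harmonic generation at high conversion

For THG, the differences can be large. Since $2xy\le1-w^2$, every structure obeys

$$\mathrm{artanh}\sqrt\eta\le\tfrac32\int_0^L|\bar c_2|\,dz\le\tfrac32\beta L.\tag{16}$$

The optimum reaches the last bound as $\alpha\to\infty$ at fixed $\beta L$. To see this, we apply SHG over the length $\mathrm{arsinh}(1)/\alpha$, which makes $x=y$. We then maintain this equality by taking $u=vw/\sqrt{2(1-w^2)}$ and $v=\beta(1-u/\alpha)$. This control belongs to $U$, the coupling $u$ stays bounded, and $v\to\beta$. Hence $\eta_*\to\tanh^2(3\beta L/2)$.

For the low-power grating, Eq. (8) gives $\int v\,dz=\beta L/N$, so Eq. (16) limits its efficiency to $\tanh^2(3\beta L/2N)$.

Now consider a two-section grating with $\eta=1-\epsilon$. The quantities $x^2+w^2/3$ and $y^2+2w^2/3$ are conserved in its second section, and their sum is 1. They are therefore at most $(1+2\epsilon)/3$ and $(2+\epsilon)/3$, respectively. It follows that $w'\le\sqrt2\beta(1+2\epsilon-w^2)$, and integration gives $3\epsilon\ge\mathrm{sech}^2(\sqrt{2+4\epsilon}\,\beta L)$.

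Table 2 collects these results. The power left unconverted by either known structure can exceed that of the optimum by an arbitrarily large factor.

**Table 2.** Unconverted fraction in cascaded THG for $\alpha\to\infty$ and large $\beta L$.

| Structure | $1-\eta$ |
|---|---|
| Low-power optimum | $\ge\exp(-3\beta L/N)$, with $3/N\approx1.75$ |
| Best two-section grating | $\ge\exp[-(2\sqrt2+o(1))\beta L]$ |
| Grating (4), (7) | $\mathrm{sech}^2(3\beta L/2)\simeq4\exp(-3\beta L)$ |

Depletion also changes the shape of the optimal grating. In the low-power design, the SHG coupling decreases monotonically along the crystal. This fails for large $\alpha/\beta$.

Indeed, asymptotic equality in Eq. (16) forces $v\to\beta$ and $\sigma\to1$ in measure, and $w\to\tanh(3\beta z/2)$ uniformly. From Eq. (5),

$$\big(\mathrm{arsinh}\sqrt\sigma\big)'=u\sqrt{1-w^2}-\frac{vw(2-\sigma)}{\sqrt{1+\sigma}}.$$

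We pass to a subsequence and integrate between points at which $\sigma\to1$. Since $u\ge0$, this shows that $u$ converges weakly inside the crystal to $(\beta/\sqrt2)\sinh(3\beta z/2)$, which is an increasing function.

As $u(0)=\alpha$ and $u(L)=0$, the optimal SHG coupling must fall, rise, and fall again. Physically, the sum-frequency step removes second-harmonic power twice as fast as fundamental power, and the grating returns to SHG to restore the balance.

## 6. Conclusions

We have determined the best poling for cascaded THG, FHG and wavelength conversion at any level of pump depletion. For each crystal length, the optimal effective couplings are unique, and they are produced by a binary two-tone grating obtained from a monotone one-parameter problem. For two-step quantum frequency conversion, we have given the highest efficiency and the shortest crystal for complete conversion in quadratures.

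The results concern the lossless continuous-wave model (1) in the limit (2). They do not include a minimum domain width or a rate of convergence to that limit. They also exclude resonant mismatches, such as $\Delta k_2=3\Delta k_1$ or nearly degenerate wavelength conversion, for which a single periodic grating drives both steps and higher efficiencies are possible (Zheng et al. [2023]). The depleted optimum in those cases remains open.
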